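\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]

\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title{Entire solutions to the Liouville equation in $\rn$ with arbitrary polynomial part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
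We study the problem
$$(-\Delta)^{\frac n2}u=Qe^{nu}\quad\text{in }\rn,\qquad V:=\int_{\rn}e^{nu}dx<\infty,$$
where $n\ge3$ and $Q=\pm(n-1)!$. For $Q>0$ every solution behaves at infinity like $-P-\alpha\log|x|$, where $P$ is a polynomial of degree at most $n-1$ which is bounded from below. By works of Wei-Ye, Hyder-Martinazzi and Hyder, $P$ and $V$ can be prescribed if $P\to\infty$ at infinity and $V<|S^n|$. We prove the full converse of the classification theorem: every such polynomial occurs. We find the necessary and sufficient condition on $P$ under which all $V\in(0,|S^n|)$ occur, and the exact set of volumes for every convex $P$. This determines all pairs $(P,V)$ in dimensions $3$ and $4$. For $n\ge7$ we exhibit one polynomial for which every $V\in(0,\infty)$ occurs. For $Q<0$ we determine all pairs $(P,V)$ in every dimension, including the borderline volume.
\end{abstract}

\section{Introduction to the problem}

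Let $n\ge 3$ be an integer, even or odd. We are interested in the solutions of
\begin{equation}\label{main-eq}
(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn
\end{equation}
with
\begin{equation}\label{V}
V:=\int_{\rn}e^{nu}dx<\infty.
\end{equation}
On the Schwartz space $\s(\rn)$ the operator $(-\Delta)^{\frac n2}$ is the Fourier multiplier $|\xi|^n$, and $|(-\Delta)^{\frac n2}\varphi(x)|\le C_\varphi(1+|x|)^{-2n}$ for $\varphi\in\s(\rn)$, see \cite{Hyd-str}. We write $L_{\frac n2}(\rn)$ for the space of functions $u$ with $(1+|x|)^{-2n}u\in L^1(\rn)$, and we use the same notion of solution as \cite{Hyd}.

\begin{defn}\label{sol}
Given $f\in L^1(\rn)$, we say that $u\in L_{\frac n2}(\rn)$ solves $(-\Delta)^{\frac n2}u=f$ if
$$\int_{\rn}u(-\Delta)^{\frac n2}\varphi\,dx=\int_{\rn}f\varphi\,dx\quad\text{for all }\varphi\in\s(\rn).$$
\end{defn}

A solution of \eqref{main-eq}-\eqref{V} gives a metric $e^{2u}|dx|^2$ of volume $V$ with the same $Q$-curvature as the round sphere. The round metric itself yields the spherical solutions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$, for which $V=|S^n|$. A.~Chang and W.~Chen \cite{CC} discovered that there are others. Set
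$$\cP:=\Big\{P\text{ polynomial on }\rn:\ \deg P\le n-1,\ \inf_{\rn}P>-\infty\Big\}.$$
The following classification is due to C.S.~Lin ($n=4$), L.~Martinazzi ($n$ even), T.~Jin, A.~Maalaoui, L.~Martinazzi and J.~Xiong ($n=3$) and A.~Hyder ($n$ odd).

\medskip
\noindent\textbf{Theorem A (\cite{Lin}, \cite{LM}, \cite{JMMX}, \cite{Hyd-str})}
\emph{Every solution of \eqref{main-eq}-\eqref{V} is smooth and satisfies
\begin{equation}\label{asymp}
u(x)=-P(x)-\alpha\log|x|+o(\log|x|)\quad\text{as }|x|\to\infty,
\end{equation}
with $\alpha=\frac{2V}{|S^n|}$ and $P\in\cP$. The polynomial $P$ is constant exactly when $u$ is spherical. If $n\in\{3,4\}$ then $V\le|S^n|$.}

\medskip
A partial converse was obtained by J.~Wei and D.~Ye for $n=4$, by A.~Hyder and L.~Martinazzi for $n$ even under the condition $x\cdot\nabla P\to\infty$, and by A.~Hyder in the following form.

\medskip
\noindent\textbf{Theorem B (\cite{W-Y}, \cite{H-M}, \cite{Hyd})}
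\emph{If $P\in\cP$, $P(x)\to\infty$ as $|x|\to\infty$, and $0<V<|S^n|$, then \eqref{main-eq}-\eqref{V} has a solution with
\begin{equation}\label{asmp}
u(x)=-P(x)-\alpha\log|x|+C+o(1)\quad\text{as }|x|\to\infty.
\end{equation}}

Larger volumes were found by L.~Martinazzi \cite{LM-vol} for $n=6$ and by X.~Huang and D.~Ye \cite{H-Y} for $n=4m+2$. The general result is:

\medskip
\noindent\textbf{Theorem C (\cite{Hyd-vol})}
\emph{For $n\ge5$ and every $V>0$ there is a solution of \eqref{main-eq}-\eqref{V}. Its polynomial is $P=c_2|x|^4-c_1|x|^2$, where the constants $c_1,c_2>0$ depend on the solution and are not prescribed.}

\medskip
For $P\in\cP$ let $\cV(P)$ be the set of all $V>0$ for which \eqref{main-eq}-\eqref{V} has a solution satisfying \eqref{asymp}. The results above do not say whether $\cV(P)$ is non-empty when $P$ does not tend to infinity. Two further questions were raised in \cite{H-M}. The first is whether the condition
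\begin{equation}\label{HM}
\int_{\rn\setminus B_1}e^{-n(P(x)+\alpha\log|x|)}dx<\infty,
\end{equation}
which is necessary for \eqref{asmp}, is also sufficient when $V<|S^n|$ or when the curvature is negative. The second is whether one can prescribe both $P$ and a volume $V\ge|S^n|$.

Our results are stated in terms of the measure $d\mu:=e^{-nP}dx$. With $\jb{x}:=\sqrt{1+|x|^2}$ we define
\begin{align*}
\sigma(P)&:=\inf\Big\{s\in\R:\int_{\rn}\jb{x}^{-s}d\mu<\infty\Big\}\in[-\infty,n],\\
d(P)&:=\inf\Big\{s\ge0:\sup_{a\in\rn,\,R\ge1}R^{-s}\mu(B_R(a))<\infty\Big\},\\
\Lambda(P)&:=\{a\in\rn:P(\cdot+a)=P\},\qquad \ell(P):=\dim\Lambda(P).
\end{align*}
Here $\Lambda(P)$ is a linear subspace, and summing over dyadic annuli gives $\sigma(P)\le d(P)$. The polynomials of Theorem B have $\sigma(P)=-\infty$ and $d(P)=\ell(P)=0$.

\begin{thm}\label{thm-1}
Let $n\ge3$ and let $P\in\cP$ be non-constant. Then $d(P)\le n-1$ and
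$$\Big(\frac{d(P)}{n}|S^n|,\,|S^n|\Big)\subset\cV(P)\subset\Big(\frac{\max\{\ell(P),\sigma(P)/2\}}{n}|S^n|,\,\infty\Big).$$
Moreover every solution of \eqref{main-eq}-\eqref{V} satisfying \eqref{asymp} also satisfies \eqref{asmp}.
\end{thm}

In particular every non-constant $P\in\cP$ occurs, with any volume in $(\frac{n-1}{n}|S^n|,|S^n|)$. Hence the description of the polynomials in Theorem A is exact. We also obtain the optimal hypothesis for Theorem B.

\begin{thm}\label{thm-2}
Let $n\ge3$ and let $P\in\cP$ be non-constant. Then $(0,|S^n|)\subset\cV(P)$ if and only if
$$\int_{\rn}\jb{x}^{-\ve}e^{-nP}dx<\infty\quad\text{for every }\ve>0.$$
\end{thm}

For example, this holds for $P=x_1^2x_2^2+x_3^2+\dots+x_n^2$ with $n\ge5$, although $e^{-nP}$ is not even integrable. For convex polynomials both ends of the first interval in Theorem \ref{thm-1} are sharp.

\begin{thm}\label{thm-3}
Let $n\ge3$ and let $P\in\cP$ be convex and non-constant. Then $d(P)=\ell(P)$ and
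$$\cV(P)=\Big(\frac{\ell(P)}{n}|S^n|,\,|S^n|\Big).$$
In particular, if $n\in\{3,4\}$ and $P\in\cP$ has Hessian of rank $r\ge1$, then $\cV(P)=\big((1-\frac rn)|S^n|,|S^n|\big)$.
\end{thm}

Together with Theorem A, this determines all pairs $(P,V)$ in dimensions $3$ and $4$. It also shows that \eqref{HM} is not sufficient. For $n=4$ and $P=x_1^2$, condition \eqref{HM} reads $V>\frac38|S^4|$, while $\cV(P)=(\frac34|S^4|,|S^4|)$.

One might expect that $\cV(P)$ always equals the first interval in Theorem \ref{thm-1}. For $n\ge5$ this fails at both ends. Write $x=(z,x')\in\R^2\times\R^{n-2}$, and call a function or a set \emph{invariant} if it is invariant under the rotations of $z$.

\begin{thm}\label{thm-4}
Let $n\ge5$ and let $P_0\in\cP$ be invariant. Assume that $\{P_0<0\}$ is non-empty, bounded and at positive distance from $\{z=0\}$. If $J$ is a compact interval in $\big(\frac{\max\{\sigma(P_0),0\}}{2n}|S^n|,\infty\big)$, then $J\subset\cV(MP_0)$ for all sufficiently large $M$.
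\end{thm}

The choice $P_0=(|z|^2-1)^2+|x'|^2-\frac12$ answers the second question of \cite{H-M} positively for explicit polynomials with $x\cdot\nabla P\to\infty$. For $P_0=|z|^2(|x|^2-1)+\frac18$, the integral $\int_{\R^2}e^{-nMP_0}dz$ is comparable to $\jb{x'}^{-2}$, so that $\sigma(MP_0)=d(MP_0)=n-4$ for all $M>0$. Thus volumes below $\frac{d(P)}n|S^n|$ can occur, and the constant $\sigma(P)/2$ in Theorem \ref{thm-1} cannot be improved.

From dimension $7$ on, a single polynomial can carry the whole range of volumes.

\begin{thm}\label{thm-5}
Let $n\ge7$ and write $x=(z,t,s,w)\in\R^2\times\R\times\R\times\R^{n-4}$. If $A\ge A_0(n)$, then the polynomial
\begin{equation}\label{Pall}
P=|z|^2+t^2+|w|^2+A\Big[(t|z|^2-1)^2+(s|z|^2-t)^2+(s-t^2)^2\Big]
\end{equation}
satisfies $\cV(P)=(0,\infty)$.
\end{thm}

We do not know whether such a polynomial exists for $n=5,6$. Nor do we determine $\cV(P)$ for every non-convex $P$; the last two theorems show that this set is not a function of $\sigma(P)$, $d(P)$ and $\ell(P)$ alone.

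\medskip
We turn to negative curvature, that is, to
\begin{equation}\label{neg}
(-\Delta)^{\frac n2}u=-(n-1)!e^{nu}\quad\text{in }\rn,
\end{equation}
where now $\alpha=-\frac{2V}{|S^n|}$. If $P\to\infty$ at infinity, every $V>0$ occurs \cite{H-M,Hyd}. Set $V_*(P):=-\frac{\sigma(P)}{2n}|S^n|$. The results of X.~Huang, D.~Ye and F.~Zhou on non-positive $Q$-curvature, applied to the curvature $-(n-1)!e^{-nP}$, give:

\medskip
\noindent\textbf{Theorem D (\cite{HYZ})}
\emph{Let $n\ge4$ be even and $P\in\cP$. If $0<V<V_*(P)$, then \eqref{neg}-\eqref{V} has a solution satisfying \eqref{asmp}. If $V>V_*(P)$, no solution satisfies \eqref{asymp}.}

\medskip
The borderline case is left open in \cite{HYZ}. We settle it for this problem, and we include odd dimensions.

\begin{thm}\label{thm-6}
Let $n\ge3$, $P\in\cP$ and $V\in(0,\infty)$. Problem \eqref{neg}-\eqref{V} has a smooth solution satisfying \eqref{asymp} if and only if $V\le V_*(P)$. Such a solution satisfies \eqref{asmp} if and only if $V<V_*(P)$, and this inequality is equivalent to \eqref{HM}.
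\end{thm}

For instance $P=(1+x_1^2)(x_2^2+\dots+x_n^2)$ with $n\ge5$ has $V_*(P)=\frac{n-2}{2n}|S^n|$.

The proof in \cite{Hyd} works on $S^n$, uses Beckner's inequality, and needs $e^{-nP}$ to decay. We minimize instead a free energy of the density $e^{nu}/V$. This functional comes from the statistical mechanics of point vortices \cite{CLMP}, and was applied to curvature equations by M.~Kiessling \cite{Kie} and by S.~Chanillo and M.~Kiessling \cite{C-K}. Here the measure $\mu$ may be infinite, and the main point is to keep the mass from drifting to infinity. For this we use the fact, known from L.~H\"ormander's theory of operators with constant coefficients \cite[Section 10.2]{Hor}, that the translates $P(\cdot+a)$ stay bounded only if $a$ stays bounded modulo $\Lambda(P)$. The non-existence results use a Pohozaev identity, as in \cite{Lin,Xu,Hyd-vol}, which we apply also to dilations in only some of the variables.

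\section{Proof of Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3}}\label{sec2}

Adding a constant to $P$ does not change the problem, so we assume $P\ge0$. We set
$$\beta:=\frac{n\alpha}{2}=\pm\frac{nV}{|S^n|},\qquad h:=e^{-nP}\jb{x}^{-2\beta},$$
and
$$k(x,y):=\log\frac{\jb{x}\jb{y}}{|x-y|},\qquad G\rho(x):=\int_{\rn}k(x,y)\rho(y)dy.$$
Let $m:=\min\{\jb{x},\jb{y}\}$. We have $|x-y|\le\jb{x}\jb{y}$ and $\frac12|x-y|\le\max\{\jb{x},\jb{y}\}\le m+|x-y|$. Therefore
\begin{equation}\label{kernel}
\log^+\frac m2\le k(x,y)\le\log2+2\log m+\log^+\frac1{|x-y|}.
\end{equation}
A \emph{density} is a function $\rho\ge0$ with $\int_{\rn}\rho\,dx=1$. We look for densities solving
\begin{equation}\label{int-eq}
\rho=c\,h\,e^{2\beta G\rho}\quad\text{for some constant }c>0.
\end{equation}
The existence statements of the three theorems will follow from the next result.

\begin{thm}\label{thm-cv}
If $d(P)<\beta<n$, then \eqref{int-eq} is solved by a bounded density $\rho$ with $\int_{\rn}\rho\log\jb{x}dx<\infty$.
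\end{thm}

Before proving it we explain how \eqref{int-eq} is related to the original problem.

\begin{lem}\label{equiv}
Let $P\in\cP$ and $V>0$. A function $u$ is a smooth solution of \eqref{main-eq}-\eqref{V} (if $\beta>0$) or of \eqref{neg}-\eqref{V} (if $\beta<0$) satisfying \eqref{asymp} if and only if $\rho:=e^{nu}/V$ is a density which solves \eqref{int-eq} and satisfies $\rho\le C\jb{x}^N$ for some $C,N\ge1$. In this case $G\rho=o(\log|x|)$ at infinity, and the following are equivalent: $u$ satisfies \eqref{asmp}; $G\rho$ is bounded; $\int_{\rn}\rho\log\jb{x}dx<\infty$.
\end{lem}

\begin{proof}
Let $\rho$ be any density with $\rho\le C\jb{x}^N$. We use \eqref{kernel} and split $B_1(x)$ at $|x-y|=\jb{x}^{-N}$. As $|x|\to\infty$ this gives
$$\int_{B_1(x)}k(x,y)\rho(y)dy\le C\int_{B_1(x)}\rho(y)\log\jb{y}dy+o(1).$$
For $y\notin B_1(x)$ we have $0\le k(x,y)\le\log2+2\log m$, and for fixed $y$ we have $k(x,y)\to\log\jb{y}$ as $|x|\to\infty$. By dominated convergence, and by Fatou's lemma when the limit is infinite,
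\begin{equation}\label{limG}
G\rho(x)=o(\log|x|),\qquad\lim_{|x|\to\infty}G\rho(x)=\int_{\rn}\rho\log\jb{y}dy\in[0,\infty].
\end{equation}
Set
$$v(x):=G\rho(x)-\log\jb{x}=\int_{\rn}\log\frac{\jb{y}}{|x-y|}\rho(y)dy.$$
Since $\nabla\log|x|\in L^1_{loc}$, the function $v$ is $C^1$, and it is $C^{j+1}$ if $\rho$ is $C^j$. Recall that $(-\Delta)^{\frac n2}\log\frac1{|x|}=\gamma_n\delta_0$ with $\gamma_n=\frac{(n-1)!}2|S^n|$. Polynomials of degree at most $n-1$ belong to $L_{\frac n2}(\rn)$ and are annihilated by $(-\Delta)^{\frac n2}$, because $|\xi|^n\hat\varphi$ vanishes to order $n$ at the origin. By \eqref{kernel} and Fubini's theorem,
$$(-\Delta)^{\frac n2}(-P+\alpha v)=\alpha\gamma_n\rho=\pm(n-1)!V\rho.$$

If $\rho$ solves \eqref{int-eq}, then $u=-P+\alpha v+\text{const}$. So $u$ solves the equation, is smooth by iteration, and satisfies \eqref{asymp}. The three equivalent conditions follow from \eqref{limG}.

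Conversely, let $u$ be a smooth solution satisfying \eqref{asymp}. Then $\rho=e^{nu}/V$ grows at most polynomially, and $f:=u+P-\alpha v$ solves $(-\Delta)^{\frac n2}f=0$. The Fourier transform of $f$ is supported at the origin, so $f$ is a polynomial. Since $f=o(\log|x|)$ it is constant, and this is \eqref{int-eq}.
\end{proof}

\begin{lem}\label{poho}
Let $P\in\cP$ be non-constant and $V\in\cV(P)$. Then $\beta>\ell(P)$. If in addition $x\cdot\nabla P\ge0$ on $\rn$, then $\beta<n$.
\end{lem}

\begin{proof}
By Lemma \ref{equiv},
$$\nabla\log\rho(x)=-n\nabla P(x)-2\beta\int_{\rn}\frac{x-y}{|x-y|^2}\rho(y)dy.$$
We multiply by $\rho X$ with $X\in C_c^\infty(\rn,\rn)$, integrate by parts and symmetrize:
$$\int_{\rn}(\diver X-nX\cdot\nabla P)\rho\,dx=\beta\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)dxdy.$$
Take $X=\eta(x/R)\Pi x$, where $\Pi$ is an orthogonal projection and $\eta\ge0$ is a cut-off function equal to $1$ near $0$. These fields are Lipschitz uniformly in $R$. Hence dominated convergence applies, as $R\to\infty$, to the two terms which do not contain $P$.

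If $\Pi$ projects onto $\Lambda(P)\ne\rn$, then $X\cdot\nabla P=0$ and we get
$$\ell(P)=\beta\iint\frac{|\Pi(x-y)|^2}{|x-y|^2}\rho(x)\rho(y)dxdy<\beta.$$
If $\Pi$ is the identity and $x\cdot\nabla P\ge0$, Fatou's lemma gives $n-\beta\ge n\int_{\rn}(x\cdot\nabla P)\rho\,dx>0$.
\end{proof}

\begin{lem}\label{growth}
Let $P\in\cP$ be non-constant. Then:
\begin{itemize}
\item[(i)] $d(P)\le n-1$;
\item[(ii)] $\mu(B_1(a))\le C(1+\dist(a,\Lambda(P)))^{-\theta}$ for all $a\in\rn$, with constants $C,\theta>0$ depending on $P$;
\item[(iii)] if $\sigma(P)\le0$ then $d(P)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p:=\deg P$.

(i) Choose a unit vector $e$ at which the homogeneous part of degree $p$ of $P$ has a value $c\ne0$. On each line parallel to $e$, $P$ is a polynomial of degree $p$ with leading coefficient $c$. Factoring it, we see that $\{P\le\lambda\}$ meets the line in a set of length at most $2p(\lambda/|c|)^{1/p}$. So the integrals of $e^{-nP}$ over these lines are uniformly bounded, and $\mu(B_R(a))\le CR^{n-1}$.

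(ii) The Remez inequality of \cite{B-G} states that $\sup_{B_1}|q|\le(4n|B_1|/|E|)^p\sup_E|q|$ for every polynomial $q$ of degree at most $p$ and every $E\subset B_1$ of positive measure. Put $\tilde P(a):=\sum_\nu|\partial^\nu P(a)|$, which is comparable to $\sup_{B_1(a)}|P|$. Then
$$|\{P\le\lambda\}\cap B_1(a)|\le C\big(\lambda/\tilde P(a)\big)^{1/p}.$$
Integrating against $ne^{-n\lambda}d\lambda$ gives $\mu(B_1(a))\le C\tilde P(a)^{-1/p}$. Also $\mu(B_1(a))\le|B_1|$, and we conclude by Lemma \ref{horm} in the appendix.

(iii) We have $\mu(B_R)\le C_\ve R^\ve$ for all $\ve>0$ and $R\ge1$. This forces $\Lambda(P)=\{0\}$, as otherwise $\mu(B_R)\ge cR$. Fix $N\ge\max\{1,n/\theta\}$. If $|a|\le2R^N$, then
$$\mu(B_R(a))\le\mu(B_{3R^N})\le C_\ve R^{N\ve}.$$
If $|a|>2R^N$, we cover $B_R(a)$ by $CR^n$ unit balls with centers outside $B_{R^N}$, and (ii) gives $\mu(B_R(a))\le CR^{n-N\theta}\le C$.
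\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-1}.}
The bound on $d(P)$ and the first inclusion follow from Lemma \ref{growth}, Theorem \ref{thm-cv} and Lemma \ref{equiv}. Now let $u$ be any solution satisfying \eqref{asymp}. Then $\beta>\ell(P)$ by Lemma \ref{poho}. Since $G\rho\ge0$ we have $\rho\ge ch$, so $h$ is integrable, and $2\beta>\sigma(P)$ by Lemma \ref{open} in the appendix. Finally $\rho\le C_\ve h\jb{x}^\ve$ for every $\ve>0$, because $G\rho=o(\log|x|)$. Thus $\rho\log\jb{x}$ is integrable, and \eqref{asmp} holds.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm-2}.}
The stated condition means $\sigma(P)\le0$. It is necessary by the second inclusion in Theorem \ref{thm-1}. It is sufficient by the first inclusion and Lemma \ref{growth}(iii).
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm-3}.}
We claim that the restriction of $P$ to $\Lambda(P)^\perp$ has bounded sublevel sets. Otherwise one of them, being closed and convex, contains a ray $\{x_0+te:t\ge0\}$ with $0\ne e\in\Lambda(P)^\perp$. The polynomial $P$ is bounded on this ray, hence constant on the whole line. For every $x$ we have $2P(x+te)\le P(2x-x_0)+P(x_0+2te)$, so $t\mapsto P(x+te)$ is bounded and therefore constant. Thus $e\in\Lambda(P)$, a contradiction.

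By convexity it follows that $P(x)\ge c\dist(x,\Lambda(P))-C$ with $c>0$. This gives $\mu(B_R(a))\le CR^{\ell(P)}$, while clearly $\mu(B_R)\ge c'R^{\ell(P)}$ for $R\ge1$. So $d(P)=\ell(P)$. It also shows that $P$ has a minimum point, which we translate to the origin. Then $x\cdot\nabla P\ge0$, and the formula for $\cV(P)$ follows from Theorem \ref{thm-1} and Lemma \ref{poho}.

For $n\in\{3,4\}$ every $P\in\cP$ has degree at most $2$. It is therefore convex, and $\Lambda(P)$ is the kernel of its Hessian.
\hfill$\square$

\medskip
We now prepare the proof of Theorem \ref{thm-cv}. For later use we allow any $\beta\in\R$, and we assume only that
\begin{equation}\label{standing}
h\in L^\infty(\rn),\qquad\int_{\rn}h\log(2+|x|)dx<\infty.
\end{equation}
Let $\cM$ be the set of densities $\rho$ with
$$\cN(\rho):=\int_{\rn}\rho\,(\log^+\rho+\log\jb{x})dx<\infty.$$
We apply the inequality $-\rho\log(\rho/g)\le g$ with $g=\jb{x}^{-n-1}$, and we combine \eqref{kernel} with Young's inequality $ab\le a\log^+a+e^b$. For $\rho\in\cM$ this gives
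\begin{equation}\label{basic}
\int_{\rn}\rho\log^-\rho\,dx\le C+(n+1)\int_{\rn}\rho\log\jb{x}dx,\qquad 0\le G\rho\le C+2\cN(\rho).
\end{equation}
So the following quantities are well defined on $\cM$:
$$H(\rho):=\int_{\rn}\rho(\log\rho+nP)dx\in(-\infty,\infty],$$
$$U\rho(x):=\int_{\rn}\log|x-y|\rho(y)dy,\qquad I(\rho):=\int_{\rn}\rho\,U\rho\,dx.$$
By Jensen's inequality, for $\rho\in\cM$ and $f\rho\in L^1(\rn)$,
\begin{equation}\label{gibbs}
\int_{\rn}f\rho\,dx\le H(\rho)+\log\int_{\rn}e^fd\mu.
\end{equation}
Since $U\rho+G\rho=\log\jb{x}+\int_{\rn}\rho\log\jb{y}dy$, the free energy $F$ and the map $T$ can each be written in two ways:
\begin{align}
F(\rho)&:=H(\rho)+\beta I(\rho)=\int_{\rn}\rho\log\frac\rho h\,dx-\beta\int_{\rn}\rho\,G\rho\,dx,\label{F}\\
T\rho&:=\frac{he^{2\beta G\rho}}{\int_{\rn}he^{2\beta G\rho}dx}=\frac{e^{-nP-2\beta U\rho}}{\int_{\rn}e^{-2\beta U\rho}d\mu}.\label{T}
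\end{align}
By \eqref{standing} and \eqref{basic}, $T\rho$ is a bounded element of $\cM$ and $F(T\rho)<\infty$. A fixed point of $T$ solves \eqref{int-eq}.

\begin{lem}\label{compact}
If the densities $\rho_j$ converge weakly in $L^1(\rn)$ to $\rho$, then $G\rho_j\to G\rho$ in $L^1_{loc}(\rn)$.
\end{lem}

\begin{proof}
For $L>0$ the integrals $\int_{\rn}\min\{k(x,y),L\}\rho_j(y)dy$ are bounded by $L$ and converge for every $x$. By \eqref{kernel}, $\int_{B_R}(k(x,y)-L)^+dx\to0$ as $L\to\infty$, uniformly in $y\in\rn$. The lemma follows from Fubini's theorem.
\end{proof}

\begin{prop}\label{min}
Assume \eqref{standing}. Let $\cC\subset\cM$ be convex and relatively closed for the $L^1$ norm, with $\inf_\cC F<\infty$. Suppose that $\cN$ is bounded along some minimizing sequence for $F$ in $\cC$. Then $F$ has a minimizer $\rho$ in $\cC$. If moreover $T\rho\in\cC$, then $\rho=T\rho$.
\end{prop}

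\begin{proof}
The minimizing sequence $\rho_j$ is tight and uniformly integrable. By the Dunford-Pettis theorem a subsequence converges weakly in $L^1$ to a density $\rho$. The functionals $\cN$ and
$$\Phi(\rho):=\int_{\rn}\rho\log\frac\rho h\,dx$$
are convex. They are lower semicontinuous in $L^1$ by Fatou's lemma, since $\rho\log(\rho/h)\ge-h$. By Mazur's lemma, $\rho\in\cC$ and $\Phi(\rho)\le\liminf\Phi(\rho_j)$.

By \eqref{basic} the functions $G\rho_j$ and $G\rho$ are uniformly bounded, and by Lemma \ref{compact} $G\rho_j\to G\rho$ locally in measure. Tightness and uniform integrability then give $\int\rho_j(G\rho_j-G\rho)dx\to0$. Weak convergence gives $\int(\rho_j-\rho)G\rho\,dx\to0$. By \eqref{F}, $\rho$ is a minimizer.

Suppose that $\tau:=T\rho\in\cC$. We use the convexity of $\Phi$, the symmetry of $k$, and the fact that $\log(\tau/h)-2\beta G\rho$ is constant. As $\ve\downarrow0$ we find
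\begin{align*}
0\le F((1-\ve)\rho+\ve\tau)-F(\rho)&\le\ve\Big(\Phi(\tau)-\Phi(\rho)-2\beta\int_{\rn}(\tau-\rho)G\rho\,dx\Big)+O(\ve^2)\\
&=-\ve\int_{\rn}\rho\log\frac\rho\tau\,dx+O(\ve^2).
\end{align*}
For two densities the last integral is positive unless they coincide. Hence $\rho=\tau$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-cv}.}
Since $\beta>0$ and $2\beta>\sigma(P)$, condition \eqref{standing} holds. By Proposition \ref{min} with $\cC=\cM$, it suffices to find a minimizing sequence along which $\cN$ is bounded.

Fix $\ve>0$ with $d(P)<\beta-\ve$ and $\beta+\ve<n$, and set
$$f_y(x):=-\beta\log|x-y|+\ve\big|\log|x-y|\big|.$$
On $B_1(y)$ we have $e^{f_y}=|x-y|^{-\beta-\ve}$ and $d\mu\le dx$. Outside $B_1(y)$ we have $e^{f_y}=|x-y|^{-\beta+\ve}$, and we sum over dyadic annuli centered at $y$, using the definition of $d(P)$. This gives $\int e^{f_y}d\mu\le C$ with $C$ independent of $y$. We apply \eqref{gibbs} to $f_y$ and integrate with respect to $\rho(y)dy$:
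$$F(\rho)\ge\ve\iint\big|\log|x-y|\big|\rho(x)\rho(y)dxdy-C\quad\text{for all }\rho\in\cM.$$

Let $\rho_j$ be a minimizing sequence. The double integral is bounded along it, hence so are $I(\rho_j)$ and $H(\rho_j)$. By Fubini's theorem there are points $a_j\in\rn$ with
\begin{equation}\label{center}
\int_{\rn}\rho_j\log\jb{x-a_j}dx\le C.
\end{equation}
Now \eqref{gibbs} with $f=-(n+1)\log\jb{x-a_j}$ shows that
$$\int_{\rn}\jb{x-a_j}^{-n-1}d\mu\ge c>0.$$
As $d\mu\le dx$, there is $R$ independent of $j$ such that $\mu(B_R(a_j))\ge c/2$. By Lemma \ref{growth}(ii), which applies since $d(P)<n$ excludes constant $P$, the distances $\dist(a_j,\Lambda(P))$ are bounded.

The functionals $H$ and $I$ are invariant under translations by elements of $\Lambda(P)$. After translating each $\rho_j$ we may therefore assume that the sequence $a_j$ is bounded. Then \eqref{center} bounds $\int\rho_j\log\jb{x}dx$. Since $P\ge0$,
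\begin{equation}\label{logplus}
\int_{\rn}\rho_j\log^+\rho_j\,dx\le H(\rho_j)+\int_{\rn}\rho_j\log^-\rho_j\,dx,
\end{equation}
and the right-hand side is bounded by \eqref{basic}. So $\cN(\rho_j)$ is bounded.
\hfill$\square$

\medskip
Up to its endpoints, $(d(P),n)$ is exactly the set of $\beta>0$ for which $F$ is bounded from below. Indeed, for the normalized restriction of $\mu$ to $B_R(a)$ we have $F\le\beta\log(2R)-\log\mu(B_R(a))$, and this is unbounded from below if $\beta<d(P)$ or $\beta>n$.

\section{Proof of Theorems \ref{thm-4} and \ref{thm-5}}

In this section $F$ need not be bounded from below on $\cM$. We minimize it among invariant densities which lie below an obstacle, and then check that $T$ maps the minimizer into the same class. Note that $T$ preserves invariance when $P$ is invariant. The next lemma shows that invariance prevents concentration away from $\{z=0\}$.

\begin{lem}\label{circle}
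Let $\rho$ be an invariant density, $\delta>0$ and $E_\delta:=\{|z|\ge\delta\}$. Then
$$\int_{E_\delta}\log^+\frac{\delta}{|x-y|}\,\rho(y)dy\le1\quad\text{for all }x\in\rn.$$
\end{lem}

\begin{proof}
Parametrize an orbit in $E_\delta$ by the angle, as $y_\vartheta$ with $|\vartheta|\le\pi$, so that $y_0$ is a point closest to $x$. Then $|x-y_\vartheta|\ge\frac12|y_0-y_\vartheta|\ge\delta|\vartheta|/\pi$. The mean of $\log^+\frac\delta{|x-y|}$ over the orbit is thus at most $\frac1\pi\int_0^\pi\log\frac\pi\vartheta\,d\vartheta=1$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-4}.}
The volumes in $J$ correspond to $\beta\in[\beta_0,\beta_1]$, where $2\beta_0>\max\{\sigma(P_0),0\}$. Choose $R>0$ and $\delta\in(0,1)$ such that $\Omega:=\{P_0<0\}\subset B_R\cap E_\delta$. The function $g:=e^{-nP_0}\jb{x}^{-2\beta_0}$ is a multiple of a bounded element of $\cM$, so $Gg$ is bounded.

Let $M\ge1$, let $P$ be $MP_0$ plus a constant, and let $\bar h:=h/\int h\,dx$, which does not depend on that constant. Outside $\Omega$ we have $MP_0\ge P_0$. Hence \eqref{standing} holds, and for all $\beta\in[\beta_0,\beta_1]$
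$$\bar h\le\ve_Mg\quad\text{on }\rn\setminus\Omega,\qquad\ve_M:=\frac{(1+R^2)^{\beta_1}}{\int_\Omega e^{-nMP_0}dx}.$$
Notice that $\ve_M\to0$ as $M\to\infty$. Set
$$L:=2+\log\frac{2(1+R^2)}{\delta},\qquad\cC:=\{\rho\in\cM:\rho\text{ is invariant},\ \rho\le e^{2\beta L}\bar h\}.$$
This set is convex and closed, it contains $\bar h$, and $\cN$ is bounded on it. For $\rho\in\cC$ we estimate the contribution of $\Omega$ to $G\rho$ by \eqref{kernel} and Lemma \ref{circle}, and obtain
$$0\le G\rho\le(L-1)+e^{2\beta_1L}\ve_M\|Gg\|_{L^\infty}.$$
For $M$ large, independently of $\beta\in[\beta_0,\beta_1]$, the right-hand side is at most $L$. Then $T\rho\le e^{2\beta L}\bar h$, that is, $T\cC\subset\cC$. Proposition \ref{min} and Lemma \ref{equiv} give the required solution.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm-5}.}
Let $A\ge1$ and $\beta>0$. The polynomial \eqref{Pall} is invariant and has degree $6\le n-1$. It satisfies $P\ge c|x|-C$ with $c>0$, so \eqref{standing} holds. Put
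$$q_1:=t|z|^2-1,\qquad q_2:=s|z|^2-t,\qquad q_3:=s-t^2,\qquad D:=\Big\{|z|^2\jb{t}<\frac12\Big\}.$$
On $D$ we have $|q_1|>\frac12$ and $|z|<1$. The identity $tq_1=q_2-|z|^2q_3$ then gives $t^2/4\le2q_2^2+2q_3^2$. Hence
\begin{equation}\label{barrier}
P\ge\frac A8\jb{t}^2\quad\text{on }D.
\end{equation}
We minimize $F$ on the closed convex set
$$\cC:=\{\rho\in\cM:\rho\text{ is invariant},\ \rho\le1\text{ on }D\}.$$

\smallskip
\noindent\textbf{Step 1: an upper bound for the infimum.} For $\lambda\ge1$ the functions $q_1,q_2,q_3$ vanish on the circle
$$\Gamma:=\{|z|^2=1/\lambda,\ t=\lambda,\ s=\lambda^2,\ w=0\}.$$
Within distance $1$ from $\Gamma$ their gradients are bounded by $C_0\lambda^2$, where $C_0$ is an absolute constant. Let $E$ be the neighborhood of $\Gamma$ of radius $A^{-1}\lambda^{-2}$. On $E$ we have $|q_i|\le C_0/A$, and hence $P\le C\lambda^2$ with $C$ absolute. We assume $A\ge2C_0$, so that $E\cap D=\emptyset$ and $\chi_E/|E|\in\cC$. The set $E$ has diameter at most $4\lambda^{-1/2}$ and measure at least $|B_1|(A\lambda^2)^{-n}$. Therefore
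\begin{equation}\label{test}
\inf_\cC F\le C(n)\lambda^2+n\log A+\beta\log(4\lambda^{-1/2})\quad\text{for every }\lambda\ge1.
\end{equation}

\smallskip
\noindent\textbf{Step 2: existence of a minimizer.} For $x=(z,t,s,w)$ set $\delta(x):=\frac12\jb{t}^{-1/2}$. The $t$-coordinate $t'$ of a point of $B_1(x)$ satisfies $\jb{t'}\le2\jb{t}$, so $B_1(x)\subset D\cup E_{\delta(x)}$. By Lemma \ref{circle} and the constraint on $D$,
\begin{equation}\label{near}
\int_{\rn}\log^+\frac{\delta(x)}{|x-y|}\,\rho(y)dy\le c_1:=1+\int_{B_1}\log\frac1{|y|}dy\quad\text{for all }\rho\in\cC,\ x\in\rn.
\end{equation}
In particular $U\rho(x)\ge\log\delta(x)-c_1\ge-\frac12\log\jb{x}-C$. Using \eqref{gibbs} with $f=(1+\frac\beta2)\log\jb{x}$, we get
$$F(\rho)\ge H(\rho)-\frac\beta2\int_{\rn}\rho\log\jb{x}dx-C\ge\int_{\rn}\rho\log\jb{x}dx-C\quad\text{for }\rho\in\cC,$$
where $C$ may depend on $\beta$ and $A$. Along a minimizing sequence this bounds first $\int\rho_j\log\jb{x}dx$, then $H(\rho_j)$, and finally $\cN(\rho_j)$ by \eqref{logplus}. So Proposition \ref{min} gives a minimizer $\rho\in\cC$.

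\smallskip
\noindent\textbf{Step 3: $T\rho\le1$ on $D$.} Inequality \eqref{gibbs} with $f=-2\beta U\rho$ reads
$$-\log\int_{\rn}e^{-2\beta U\rho}d\mu\le F(\rho)+\beta I(\rho).$$
By \eqref{T},
\begin{equation}\label{pointwise}
\log T\rho(x)\le-nP(x)+F(\rho)+\beta\big(I(\rho)-2U\rho(x)\big).
\end{equation}
With $\delta=\delta(x)$, the triangle inequality gives
$$\frac{|y-y'|}{|x-y||x-y'|}\le\frac1{|x-y|}+\frac1{|x-y'|}\le\frac2\delta\max\Big\{1,\frac\delta{|x-y|}\Big\}\max\Big\{1,\frac\delta{|x-y'|}\Big\}.$$
We take logarithms, integrate with respect to $\rho(y)\rho(y')dydy'$ and use \eqref{near}:
$$I(\rho)-2U\rho(x)\le\log(4\jb{t}^{1/2})+2c_1.$$
Now let $x\in D$. We insert this estimate and \eqref{barrier} into \eqref{pointwise}, together with \eqref{test} for $\lambda=256e^{4c_1}\jb{t}$. With this choice of $\lambda$ the terms containing $\beta$ cancel, and
$$\log T\rho(x)\le\Big(C'(n)-\frac{nA}8\Big)\jb{t}^2+n\log A.$$
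The right-hand side is negative for $A\ge A_0(n)$, where $A_0(n)$ does not depend on $\beta$.

Thus $T\rho\in\cC$, and $\rho=T\rho$ by Proposition \ref{min}. Since $\beta>0$ was arbitrary, Lemma \ref{equiv} concludes the proof.
\hfill$\square$

\section{Proof of Theorem \ref{thm-6}}

Put $b:=-\beta=nV/|S^n|$, so that $h=e^{-nP}\jb{x}^{2b}$. The inequality $V\le V_*(P)$ means that
\begin{equation}\label{almost}
\int_{\rn}h\jb{x}^{-\ve}dx<\infty\quad\text{for every }\ve>0.
\end{equation}
Condition \eqref{HM} means that $h\in L^1(\rn)$. By Lemma \ref{open} this is equivalent to $V<V_*(P)$.

Let $u$ be a smooth solution satisfying \eqref{asymp}. By Lemma \ref{equiv}, $\rho=che^{-2bG\rho}$ is integrable and $G\rho=o(\log|x|)$, so \eqref{almost} holds. If $V<V_*(P)$, then $\rho\le ch$ shows that $\rho\log\jb{x}$ is integrable, and \eqref{asmp} holds. Conversely, if \eqref{asmp} holds, then $G\rho$ is bounded and so $h\in L^1(\rn)$.

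We still have to construct a solution under the assumption \eqref{almost}. Replace $P$ by $P+|x|^2/j$. The corresponding weight $h_j:=he^{-n|x|^2/j}$ satisfies \eqref{standing}, and we call $T_j$ the corresponding map \eqref{T}. By \eqref{kernel}, $\int_{B_1}G\rho\,dx\le C$ for every density $\rho$. Jensen's inequality then gives a constant $K$, independent of $j$ and $\rho$, such that
$$\int_{B_1}h_je^{-2bG\rho}dx\ge\frac1K.$$
As $G\rho\ge0$, $T_j$ maps $\cM$ into the closed convex set $\{\rho\in\cM:\rho\le Kh_j\}$, on which $\cN$ is bounded. By Proposition \ref{min} there are densities
\begin{equation}\label{approx}
\rho_j=c_jh_je^{-2bG\rho_j},\qquad0<c_j\le K.
\end{equation}

We claim that the sequence $\rho_j$ is tight. Let $m_j(R):=\int_{|x|\ge R}\rho_j\,dx$ for $R\ge2$. The lower bound in \eqref{kernel} gives
$$G\rho_j(x)\ge m_j(R)\log\frac R2\quad\text{for }|x|\ge R.$$
Fix $\delta>0$. If $m_j(R)\ge\delta$, then \eqref{approx} and \eqref{almost} with $\ve=b\delta$ yield
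$$m_j(R)-m_j(2R)\le K\Big(\frac R2\Big)^{-2b\delta}\int_{B_{2R}}h\,dx\le C_\delta R^{-b\delta}.$$
We add these inequalities for the radii $R,2R,4R,\dots$, stopping at the first radius where $m_j<\delta$. This gives
$$m_j(R)\le\delta+C'_\delta R^{-b\delta}\quad\text{for all }j\text{ and all }R\ge2,$$
and the claim follows.

Since also $\rho_j\le Kh$, a subsequence converges weakly in $L^1(\rn)$ to a density $\rho\le Kh$. By Lemma \ref{compact} we may assume that $G\rho_j\to G\rho$ almost everywhere, and also that $c_j\to c$. Dominated convergence on compact sets in \eqref{approx} gives $\rho=che^{-2bG\rho}$, and $c>0$ because $\rho$ is a density. Finally $\rho\le K\jb{x}^{2b}$, so Lemma \ref{equiv} provides the solution.
\hfill$\square$

\appendix
\section{Appendix}

The first lemma is a quantitative form of the fact from \cite[Section 10.2]{Hor} mentioned in the introduction. We include a direct proof.

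\begin{lem}\label{horm}
For every polynomial $P$ there are $C,N>0$ such that
$$\dist(a,\Lambda(P))\le C\Big(1+\sum_\nu|\partial^\nu P(a)|\Big)^N\quad\text{for all }a\in\rn.$$
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebra generated by $1$, $P$ and all derivatives of $P$. It is stable under differentiation. Choose orthonormal coordinates in which the linear forms belonging to $\mathcal A$ are spanned by $x_1,\dots,x_r$, where $r\ge0$. Set $\mathcal B:=\R[x_1,\dots,x_r]\subset\mathcal A$.

We claim that $\mathcal A=\mathcal B$. If not, take $q\in\mathcal A\setminus\mathcal B$ of least degree. Then $\partial_iq\in\mathcal B$ for every $i$. For $j>r$ it follows that $\partial_i\partial_jq=0$ for every $i$, so $\partial_jq$ is a constant $c_j$. Thus $q-\sum_{j>r}c_jx_j\in\mathcal B$, and the linear form $\sum_{j>r}c_jx_j$ belongs to $\mathcal A$. So all $c_j$ vanish and $q\in\mathcal B$, a contradiction.

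In particular $P\in\mathcal B$, so $\dist(a,\Lambda(P))\le|(a_1,\dots,a_r)|$. Since each of $a_1,\dots,a_r$ is a fixed polynomial in the numbers $\partial^\nu P(a)$, the lemma follows.
\end{proof}

The second lemma is needed only at the endpoint $2\beta=\sigma(P)$.

\begin{lem}\label{open}
Let $P\ge0$ be a polynomial and $s\in\R$. Then $\int_{\rn}\jb{x}^{-s}e^{-nP}dx<\infty$ if and only if $s>\sigma(P)$.
\end{lem}

\begin{proof}
We must show that the set of $s$ for which the integral converges is open. With $x=\xi/|\xi|^2$, the integral converges if and only if $|\xi|^{s-2n}e^{-nP(x)}$ is integrable near $\xi=0$. We can write $1+P(x)=q(\xi)/|\xi|^{2p}$, where $p=\deg P$ and $q$ is a polynomial. Set $f:=|\xi|^2q$.

We use Hironaka's resolution of singularities \cite{Hir} in the following form (see \cite[Theorem 2.3]{Wat}). There are a neighborhood $W$ of $0$, a real analytic manifold $Y$ and a proper analytic map $\pi:Y\to W$, which is an isomorphism over $\{f\ne0\}$, with this property: around each point of $Y$ there are coordinates $y$ in which $f\circ\pi$ and the Jacobian of $\pi$ are monomials times non-vanishing analytic functions. By unique factorization the same is true for the factors $|\xi|^2$ and $q$ of $f$. So, on a small coordinate cube, the three functions $1+P$, $|\xi|$ and $|\det D\pi|$ are comparable to
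$$\prod_i|y_i|^{-a_i},\qquad\prod_i|y_i|^{b_i},\qquad\prod_i|y_i|^{c_i},$$
respectively. Here $a_i\ge0$, because $1+P\ge1$. The integral over the cube is then bounded from above and from below by multiples of integrals of the form
$$\int\exp\Big(-C\prod_i|y_i|^{-a_i}\Big)\prod_i|y_i|^{c_i+(s-2n)b_i}dy,\qquad C>0.$$
The variables with $a_i=0$ factor out, and in the remaining variables the integrand is bounded. So the integral converges exactly when $c_i+(s-2n)b_i>-1$ for all $i$ with $a_i=0$, which is an open condition on $s$. Since $\pi$ is proper, finitely many such cubes cover the preimage of a small closed ball around $0$, and the lemma follows.
\end{proof}

\end{document}
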